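\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\qB}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bAB}{\mathbf{AB}}
\newcommand{\bAC}{\mathbf{AC}}
\newcommand{\bBC}{\mathbf{BC}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Polynomial analogues of the Macdonald identities]
{Polynomial analogues of the Macdonald identities\\ and G\"ollnitz's theorem for root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

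\begin{abstract}
Alladi and Berkovich used a bounded form of G\"ollnitz's (big) partition theorem to write each
partial sum of Jacobi's triple product series as a polynomial that visibly tends to the product.
We prove an identity of this kind for every affine Kac--Moody algebra, exceptional and twisted
types included, and extend it to the Weyl--Kac formula. The polynomial is the character of a
finite dimensional algebra with explicit quadratic relations, and it counts a class of bounded
colored partitions. For $\mathfrak{sl}_2$ these are exactly G\"ollnitz's partitions. When the bound
is $1$, we recover theorems of Kostant and Peterson on commutative subalgebras. In type $A_{n-1}$
we also obtain an explicit $q$-binomial identity for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

The Macdonald identities \cite{M1} extend Jacobi's triple product identity to affine root systems.
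To state the untwisted ones we write
\begin{equation}
(a)_N=\prod_{j=0}^{N-1}(1-aq^j),\qquad T_j=\frac{j(j+1)}2,\qquad
\qB{N}{j}=\frac{(q)_N}{(q)_j(q)_{N-j}},
\label{1.1}
\end{equation}
the last being zero unless $0\le j\le N$. Let $\g$ be a complex simple Lie algebra with rank $r$,
root system $\Phi$, highest root $\theta$ and dual Coxeter number $h^\vee$. Let $\chi_\lambda$ be
its irreducible character of highest weight $\lambda$. The hyperplanes $\alpha(x)\in\mathbb Z$ cut
the dominant chamber into alcoves. For such an alcove $\fa$ and a positive root $\alpha$, let
$n_\alpha(\fa)$ be the integer part of $\alpha(x)$ for $x\in\fa$, and put
\begin{equation}
\ell(\fa)=\sum_{\alpha>0}n_\alpha(\fa),\qquad
c(\fa)=\sum_{\alpha>0}T_{n_\alpha(\fa)},\qquad
\lambda(\fa)=\sum_{\alpha>0}n_\alpha(\fa)\,\alpha.
\label{1.2}
\end{equation}
In the form given by Kostant \cite{K2}, Macdonald's identity reads
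\begin{equation}
\sum_{\fa}(-1)^{\ell(\fa)}q^{c(\fa)}\chi_{\lambda(\fa)}
=(q)_\infty^r\prod_{\alpha\in\Phi}(qe^\alpha)_\infty.
\label{1.3}
\end{equation}
For $\g=\mathfrak{sl}_2$ and $e^\alpha=-z$ this is Jacobi's identity
\begin{equation}
\sum_{l\ge0}q^{T_l}\frac{z^{-l}+z^{l+1}}{1+z}=(q)_\infty(-qz)_\infty(-q/z)_\infty.
\label{1.4}
\end{equation}

In the familiar finite forms of \eqref{1.4}, the product is cut off and the terms of the series
acquire $q$-binomial factors. Milne \cite{Mi1} proved \eqref{1.3} in type $A$ by way of finite
identities of that sort. It is harder to cut off the series and leave its terms unchanged.
Alladi and Berkovich \cite{AB1,AB2} found how to do this:
\begin{equation}
\sum_{l=0}^Lq^{T_l}\frac{z^{-l}+z^{l+1}}{1+z}
=\sum_{i,j,k\ge0}(-1)^kz^{i-j}q^{T_i+T_j+T_k}\qB{L-i}{j}\qB{L-j}{k}\qB{L-k}{i}.
\label{1.5}
\end{equation}
The right side specializes a polynomial with nonnegative coefficients, which counts the
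partitions in G\"ollnitz's theorem \cite{Go,AAG} having no part above $L$. Identity \eqref{1.5}
has been proved by recurrences \cite{BR}, by weighted partitions and the Sears--Carlitz
transformation \cite{AB2}, and by elementary summations \cite{W}. All of these arguments belong to
rank one. G\"ollnitz's theorem itself has been extended to more colors \cite{AAB,Kon}, but those
extensions make no use of root systems.

Our main purpose is to extend \eqref{1.5} to all root systems. Choose a basis
$x_1,\dots,x_D$ of $\g$ consisting of weight vectors, with $[x_a,x_b]=\sum_cf_{ab}^cx_c$. Let
$\xi^a$ be the dual basis, and let $\alpha_a$ be the weight of $\xi^a$. In the exterior algebra $E$
on generators $\xi^a_m$, $m\ge1$, put
\begin{equation}
\eta^c_m=\sum_{i+j=m}\ \sum_{a<b}f_{ab}^c\,\xi^a_i\xi^b_j\qquad(m\ge2),
\label{1.6}
\end{equation}
and define
\begin{equation}
\cA_L=E\big/\big(\xi^a_m,\ \eta^a_m\ :\ 1\le a\le D,\ m>L\big).
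\label{1.7}
\end{equation}
Thus $\cA_L$ has $LD$ anticommuting generators and $LD$ quadratic relations. It is a finite
dimensional $\g$-module. Give $\xi^a_m$ the weight $yq^me^{\alpha_a}$, and let $G_L(y;q)$ be the
resulting character of $\cA_L$. This polynomial has nonnegative coefficients. Since nothing of
degree at most $L$ in $q$ is factored out in \eqref{1.7},
\begin{equation}
\lim_{L\to\infty}G_L(y;q)=(-yq)_\infty^r\prod_{\alpha\in\Phi}(-yqe^\alpha)_\infty.
\label{1.8}
\end{equation}

\begin{thm}\label{t1}
For every simple Lie algebra $\g$ and every $L\ge0$,
\begin{equation}
\sum_{n_\theta(\fa)\le L}(-1)^{\ell(\fa)}q^{c(\fa)}\chi_{\lambda(\fa)}=G_L(-1;q).
\label{1.9}
\end{equation}
More precisely,
\[
G_L(y;q)=\sum_{n_\theta(\fa)\le L}y^{\ell(\fa)}q^{c(\fa)}\chi_{\lambda(\fa)}+(1+y)R_L(y;q),
\]
where the coefficients of the polynomial $R_L$ are characters of $\g$-modules.
\end{thm}

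The sum in \eqref{1.9} is over the $(L+1)^r$ alcoves inside the $(L+1)$-fold dilation of the
fundamental alcove. Two boundary cases were known, and they come from different subjects.
For $r=1$ we will show that \eqref{1.9} is exactly \eqref{1.5}. For $L=1$ it expresses Kostant's
decomposition of the span of the commutative subalgebras of $\g$ \cite{K1}, whose $2^r$ components
were matched with alcoves by Peterson (see \cite{K2}).

In \S2 we prove Theorem~\ref{t1} for all symmetrizable Kac--Moody algebras, so that the twisted
identities are included. In \S3 we pass to an arbitrary dominant highest weight. In \S4 we show
that $G_L$ counts bounded colored partitions, and that for $\mathfrak{sl}_2$ these are the partitions
of G\"ollnitz's theorem. In \S5 we prove a second extension of \eqref{1.5}, an explicit
$q$-binomial identity of type $A_{n-1}$. Open questions are collected in \S6, and the Appendix
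contains a calculation needed in \S4.

We end this section with the theorem on Lie algebra homology that we will use. Let $\mathfrak K$
be a symmetrizable Kac--Moody algebra with Weyl vector $\rho$. Give the simple roots nonnegative
integer degrees, in such a way that those of degree $0$ form a diagram of finite type. Let $\fl$ be
the part of $\mathfrak K$ of degree $0$, and $V_\fl(\mu)$ its irreducible module of highest weight
$\mu$. Let $\fu_m$ be the sum of the root spaces $\mathfrak K_{-\beta}$ with $\deg\beta=m$, and
$\fu=\bigoplus_{m\ge1}\fu_m$. For $w$ in the Weyl group put
$\Phi_w=\{\beta>0:w^{-1}\beta<0\}$, and let $\Omega$ be the set of $w$ for which every root in
$\Phi_w$ has positive degree.

Let $V(\Lambda)$ be the integrable module with dominant highest weight $\Lambda$. The space
$\bigwedge\fu\otimes V(\Lambda)$ carries a positive definite contravariant Hermitian form. Let
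$\partial$ be the boundary operator of Lie algebra homology on this space, $d$ its adjoint, and
$\Delta=d\partial+\partial d$. Both $d$ and $\partial$ commute with $\fl$. The following is Kostant's
theorem, extended to this setting by Garland and Lepowsky \cite{GL} and Kumar
\cite[\S\S3.2, 3.4]{Ku}.
\begin{itemize}
\item[(K1)] $\Delta$ acts on the $\fl$-isotypic component of highest weight $\mu$ by the scalar
$\frac12(|\Lambda+\rho|^2-|\mu+\rho|^2)$.
\item[(K2)] $\cH=\ker\Delta=\ker d\cap\ker\partial$ is the direct sum of the pairwise nonisomorphic
modules $V_\fl(w(\Lambda+\rho)-\rho)$, $w\in\Omega$. The summand for $w$ has exterior degree
$\ell(w)$ and highest weight vector
$\big(\bigwedge_{\beta\in\Phi_w}e_{-\beta}\big)\otimes v_{w\Lambda}$, where $e_{-\beta}$ is a root
vector and $v_{w\Lambda}$ an extremal vector.
\end{itemize}
The invariant form identifies $\fu$ with the graded dual of the opposite subalgebra. When
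$\Lambda=0$, the operator $d$ is then, up to sign, the coboundary of that subalgebra. In particular
it is a derivation of $\bigwedge\fu$.

\section{Homological approach to \eqref{1.9}}

Take $\Lambda=0$, and write $E=\bigwedge\fu$ and $\fu_{>L}=\bigoplus_{m>L}\fu_m$. We define
\begin{equation}
\cA_L=E/(\fu_{>L},\,d\fu_{>L}),\qquad
\Omega_L=\{w\in\Omega:\ \deg\beta\le L\text{ for all }\beta\in\Phi_w\}.
\label{2.1}
\end{equation}
The algebra $\cA_L$ is finite dimensional, because it is generated by $\fu_1,\dots,\fu_L$.

\begin{thm}\label{t2}
The operator $d$ descends to $\cA_L$, and as $\fl$-modules
\begin{equation}
H^p(\cA_L,d)\cong\bigoplus_{w\in\Omega_L,\ \ell(w)=p}V_\fl(w\rho-\rho).
\label{2.2}
\end{equation}
Consequently, if $\cA_L^p$ denotes the part of exterior degree $p$, then
\begin{equation}
\sum_{w\in\Omega_L}(-1)^{\ell(w)}\ch V_\fl(w\rho-\rho)=\sum_p(-1)^p\ch\cA_L^p.
\label{2.3}
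\end{equation}
\end{thm}

\begin{proof}
Let $I$ be the ideal of $E$ generated by $\fu_{>L}$. Since $d(\xi a)=(d\xi)a-\xi\,da$ for
$\xi\in\fu$, the ideal in \eqref{2.1} is
\[
J=I+dI.
\]
Clearly $dJ\subset J$. The main point is that $J$ is stable under $\partial$ as well.

First, $\partial$ replaces two factors of a monomial by their bracket, and
$[\fu,\fu_{>L}]\subset\fu_{>L}$. Hence $\partial I\subset I$. Second, $I$ is an $\fl$-submodule, so it
is the sum of its intersections with the isotypic components. Hence $\Delta I\subset I$ by (K1).
It follows that
\begin{equation}
\partial(dI)\subset\Delta I+d(\partial I)\subset I+dI.
\label{2.4}
\end{equation}
Thus $d$, $\partial$ and $\Delta$ all act on $\cA_L=E/J$, and $\Delta$ is diagonalizable there. On an
eigenspace with eigenvalue $\kappa\ne0$, the map $\partial/\kappa$ is a contracting homotopy. The
eigenspace for $0$ is the image of $\cH$, and $d$ vanishes on it. Therefore
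\begin{equation}
H(\cA_L,d)\cong\cH/(\cH\cap J).
\label{2.5}
\end{equation}

Let $\varpi$ be the projection of $E$ onto $\cH$ along the other eigenspaces of $\Delta$. It
preserves $I$ and $J$, and $\varpi d=d\varpi=0$. So
\begin{equation}
\cH\cap J=\varpi J=\varpi I=\cH\cap I.
\label{2.6}
\end{equation}
By (K2), this submodule is the sum of those summands of $\cH$ whose highest weight vectors lie in
$I$. The monomial $\bigwedge_{\beta\in\Phi_w}e_{-\beta}$ lies in $I$ exactly when one of its factors
has degree greater than $L$, that is, when $w\notin\Omega_L$. This proves \eqref{2.2}, and
\eqref{2.3} follows on taking Euler characteristics.
\end{proof}

As $L\to\infty$, \eqref{2.3} becomes the denominator identity of $\mathfrak K$, divided by that of
$\fl$. Taking $\mathfrak K$ affine, we get a polynomial analogue of each Macdonald identity, twisted
or not, for each allowed grading.

To deduce Theorem~\ref{t1}, let $\mathfrak K$ be the untwisted affine algebra of $\g$. Give the affine
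simple root degree $1$ and the other simple roots degree $0$. Then $\fu_m=\g\otimes t^{-m}$. Identifying
$\g$ with $\g^*$, we may take the $\xi_m^a$ as a basis of $\fu_m$, and $d\xi^a_m=\pm\eta^a_m$. So
\eqref{2.1} agrees with \eqref{1.7}.

The elements of $\Omega$ correspond to the dominant alcoves $\fa$. The set $\Phi_w$ consists of the
positive affine roots that are negative on $\fa$, so that
\[
\Phi_w=\{m\delta-\alpha:\ \alpha>0,\ 1\le m\le n_\alpha(\fa)\}.
\]
Hence $\ell(w)=\ell(\fa)$ and
$w\rho-\rho=-\sum_{\beta\in\Phi_w}\beta=\lambda(\fa)-c(\fa)\delta$. Since
$n_\alpha(\fa)\le n_\theta(\fa)$ for all $\alpha>0$, we have $w\in\Omega_L$ if and only if
$n_\theta(\fa)\le L$. With $q=e^{-\delta}$, Theorem~\ref{t1} now follows from \eqref{2.2}, where
$R_L=\sum_py^p\ch(d\cA_L^p)$.

The algebra $\cA_L$ has a second description. Put
$\xi(s)=\sum_a\sum_{j=0}^{L-1}\xi^a_{L-j}s^jx_a$. The relations $\eta^c_m=0$ for $L<m\le2L$ then
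say that
\begin{equation}
[\xi(s),\xi(s)]\equiv0\pmod{s^L}.
\label{2.7}
\end{equation}
So $\cA_L$ is the algebra of jets of order $L-1$ of $\cA_1$. On $\cA_1$ the exterior degree equals
the degree in $q$, and hence $d=0$. In that case \eqref{2.2} decomposes the whole algebra, and we
recover the results of Kostant and Peterson mentioned in \S1. For their analogues in
$\mathbb Z_2$-graded Lie algebras, see \cite{P,CMP}.

Although \eqref{1.8} only shows agreement up to degree $L$, the two sides agree much further when
$y=-1$.

\begin{crl}\label{c1}
Let $N_L=T_{L+1}+(h^\vee-2)\lfloor(L+1)^2/4\rfloor$. Then
\begin{equation}
G_L(-1;q)\equiv(q)_\infty^r\prod_{\alpha\in\Phi}(qe^\alpha)_\infty\pmod{q^{N_L}}.
\label{2.8}
\end{equation}
\end{crl}

\begin{proof}
Since $\langle2\rho_\g,\theta^\vee\rangle=2h^\vee-2$, where $\rho_\g$ is the Weyl vector of $\g$,
exactly $2h^\vee-4$ positive roots satisfy $\langle\alpha,\theta^\vee\rangle=1$. They form
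$h^\vee-2$ disjoint pairs $\{\alpha,\beta\}$ with $\alpha+\beta=\theta$. If $n_\theta(\fa)>L$, then
$n_\alpha+n_\beta\ge L$ for each pair, and so
$T_{n_\alpha}+T_{n_\beta}\ge\lfloor(L+1)^2/4\rfloor$. Thus $c(\fa)\ge N_L$ for every alcove that
occurs in \eqref{1.3} but not in \eqref{1.9}.
\end{proof}

Setting $e^\alpha=1$, we see that $\cA_L$ determines the first $N_L$ coefficients of
$(q)_\infty^{\dim\g}$. For $L=1$ we have $N_1=h^\vee+1$, which is the range in Kostant's theorem on
these coefficients \cite{K2}.

\section{Polynomial analogues of the Weyl--Kac formula}

Now let $\Lambda$ be any dominant integral weight, and write $V=V(\Lambda)$. The space $I\otimes V$ is
no longer stable under $\partial$, so we work with the odd operator $\Gamma=d+\partial$, whose square
is $\Delta$. Define
\begin{equation}
\cA_L(\Lambda)=(E\otimes V)\big/\big(I\otimes V+\Gamma(I\otimes V)\big).
\label{3.1}
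\end{equation}
This $\fl$-module splits into even and odd parts according to the parity of the exterior degree.
For $\Lambda=0$ it is $\cA_L$.

\begin{thm}\label{t3}
For every $L\ge0$,
\begin{equation}
\sum_{w\in\Omega_L}(-1)^{\ell(w)}\ch V_\fl(w(\Lambda+\rho)-\rho)
=\ch\cA_L(\Lambda)^{\mathrm{even}}-\ch\cA_L(\Lambda)^{\mathrm{odd}}.
\label{3.2}
\end{equation}
For an untwisted affine algebra, graded as in Theorem~\ref{t1}, the space $\cA_L(\Lambda)$ is finite
dimensional.
\end{thm}

\begin{proof}
Let $J'$ be the subspace factored out in \eqref{3.1}. By (K1), $\Gamma^2=\Delta$ preserves
$I\otimes V$, and so $\Gamma$ preserves $J'$. On each eigenspace of $\Delta$ in $\cA_L(\Lambda)$ with
nonzero eigenvalue, $\Gamma$ is an isomorphism between the even and odd parts. These eigenspaces
therefore contribute nothing to \eqref{3.2}. As in \eqref{2.6}, the eigenspace for $0$ is
$\cH/(\cH\cap(I\otimes V))$. By (K2) this consists of the summands with $w\in\Omega_L$, which gives
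\eqref{3.2}.

For the last assertion, let $\xi\in\fu_{>L}$. The anticommutator of $\partial$ with multiplication by
$\xi$ is, up to sign, the action of $\xi$ on $E\otimes V$. The anticommutator of $d$ with
multiplication by $\xi$ is multiplication by $d\xi$. The action of $\xi$ maps $E$ into $I$. Applying
$\Gamma$ to $\xi a\otimes v$, we obtain
\begin{equation}
a\otimes\xi v\equiv\pm(d\xi)a\otimes v\pmod{J'}.
\label{3.3}
\end{equation}
The right side has larger exterior degree than the left, and $E/I$ is finite dimensional. By
descending induction on the exterior degree, $\cA_L(\Lambda)$ is spanned by
$\bigwedge(\fu_1\oplus\dots\oplus\fu_L)\otimes V'$, where $V'$ is a complement of $\fu_{>L}V$ in $V$.

It remains to see that $V/\fu_{>L}V$ is finite dimensional, for which we recall the standard
argument. This space is generated by $V_\fl(\Lambda)$ over the finite dimensional Lie algebra
$\fu/\fu_{>L}$. That Lie algebra has a basis of elements $x\otimes t^{-m}$ with $x$ conjugate to a
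root vector, and such elements act locally nilpotently on $V$. The claim follows from the
Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

The space $J'$ vanishes in degrees at most $L$. So as $L\to\infty$ the right side of \eqref{3.2}
tends to $\ch V(\Lambda)\sum_p(-1)^p\ch\bigwedge^p\fu$, and \eqref{3.2} becomes the Weyl--Kac formula.

\section{G\"ollnitz's partition theorem and its extension to root systems}

We first recall the colored form of G\"ollnitz's theorem. Parts occur in three primary colors
$\bA,\bB,\bC$, and parts of size at least $2$ may also occur in three secondary colors. The six
colors are ordered by
\begin{equation}
\bAB<\bAC<\bA<\bBC<\bB<\bC.
\label{4.1}
\end{equation}
A partition is of \emph{Type 1} if its parts have distinct sizes, and whenever two sizes differ by
$1$, the two parts have the same primary color or the larger part has the higher color. Give the
primary colors weights $A,B,C$, and give each secondary color the product of the corresponding two
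weights. A partition $\pi$ has weight $q^{|\pi|}$ times the product of the weights of the colors of
its parts.

\begin{thm}[Alladi--Berkovich \cite{AB1,AB2}]\label{t4}
The generating function of Type 1 partitions with all parts at most $L$ is
\begin{equation}
\sum_{i,j,k\ge0}A^iB^jC^kq^{T_i+T_j+T_k}\qB{L-i}{j}\qB{L-j}{k}\qB{L-k}{i}.
\label{4.2}
\end{equation}
\end{thm}

The limit $L\to\infty$ is the theorem of Alladi, Andrews and Gordon \cite{AAG}: the generating
function of all Type 1 partitions is $(-Aq)_\infty(-Bq)_\infty(-Cq)_\infty$.

For a general $\g$ we use $D$ primary and $D$ secondary colors. We regard $\xi^a_m$, for $m\ge1$, as a
primary part of size $m$ and weight $ye^{\alpha_a}$. We regard $\eta^a_m$, for $m\ge2$, as a secondary
part of size $m$ and weight $y^2e^{\alpha_a}$. The device of treating a coboundary as a single part
appears, for the Witt algebra and for loops in $\mathfrak{sl}_2$, in the work of Weinstein \cite{We}.

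Fix any order of the $2D$ colors, and order parts by size and then by color. For two partitions of the
same integer, write $\tau>\pi$ if the largest part whose multiplicities in $\tau$ and $\pi$ differ
occurs more often in $\tau$. Let $e(\pi)\in E$ be the product of the parts of $\pi$ in increasing
order. We call $\pi$ \emph{admissible} if $e(\pi)$ is not a linear combination of the $e(\tau)$ with
$\tau>\pi$. This definition does not involve $L$.

\begin{thm}\label{t5}
Deleting parts from an admissible partition leaves an admissible partition. For every $L$, the
generating function of admissible partitions with all parts at most $L$ is $G_L(y;q)$. Hence:
\begin{itemize}
\item[(i)] the generating function of all admissible partitions is the product \eqref{1.8};
\item[(ii)] when $y=-1$, the weights of those with parts at most $L$ add up to the partial sum on
the left of \eqref{1.9}.
\end{itemize}
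\end{thm}

\begin{proof}
If $\tau>\pi$, the inequality persists when the same parts are added to both. So any partition that
contains an inadmissible one is inadmissible.

Fix $N$, and let $S$ be a set of partitions of $N$ such that $\pi\in S$ and $\tau>\pi$ imply
$\tau\in S$. By descending induction, the $e(\pi)$ with $\pi\in S$ admissible span the same space as
all the $e(\pi)$ with $\pi\in S$. They are linearly independent, since a relation would express the
smallest $\pi$ occurring in it through larger ones.

Taking for $S$ all partitions of $N$, we get a basis of $E$ in degree $N$. Taking for $S$ those with a
part of size greater than $L$, we get a subset of this basis which spans the ideal in \eqref{1.7} in
degree $N$. The remaining admissible partitions therefore give a basis of $\cA_L$. Statements (i) and
(ii) follow from \eqref{1.8} and \eqref{1.9}.
\end{proof}

Now let $\g=\mathfrak{sl}_2$. Denote the generators of weights $\alpha,-\alpha,0$ by
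$\bA_m,\bB_m,\bC_m$. For each color $\bX$ write $\bX(t)=\sum_m\bX_mt^m$. Up to nonzero constant
factors, the elements \eqref{1.6} are the coefficients of
\begin{equation}
\bAB(t)=\bA(t)\bB(t),\qquad\bAC(t)=\bA(t)\bC(t),\qquad\bBC(t)=\bB(t)\bC(t).
\label{4.3}
\end{equation}
These are the secondary colors of G\"ollnitz's theorem.

\begin{thm}\label{t6}
For $\g=\mathfrak{sl}_2$ and the order \eqref{4.1}, a partition is admissible if and only if it is of
Type 1. Hence $G_L(y;q)$ is the polynomial \eqref{4.2} with $A=ye^\alpha$, $B=ye^{-\alpha}$ and $C=y$.
\end{thm}

\begin{proof}
In the Appendix we show that two parts which violate the Type 1 conditions form an inadmissible
partition. By Theorem~\ref{t5}, every admissible partition is therefore of Type 1. By
Theorems~\ref{t4} and~\ref{t5}, the numbers of partitions of $N$ in the two classes both equal the
coefficient of $q^N$ in $(-q)_\infty^3$. So the classes coincide.
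\end{proof}

With $y=-1$ and $e^\alpha=-z$ we have $(A,B,C)=(z,z^{-1},-1)$, and \eqref{1.9} becomes \eqref{1.5}.
This accounts for the cancellation observed in \cite{AB2}. The differential $d$ turns a primary part
into a secondary part of the same size, and only the cohomology survives in the signed sum.

\section{A $q$-binomial identity of type $A_{n-1}$}

In type $A$ there is another way to cut off the series, for which both sides are explicit in every
rank. Let $x=(x_1,\dots,x_n)$ and $u=(u_1,\dots,u_n)$. For partitions $\lambda$, define polynomials
$W_\lambda$ and $K_\lambda$ by
\begin{align}
W_\lambda(u_1,\dots,u_n)&=\sum_{\mu\subset\lambda}u_n^{|\lambda|-|\mu|}\,
W_\mu(u_1,\dots,u_{n-1})\prod_{i\ge1}\qB{\lambda_i-\lambda_{i+1}}{\lambda_i-\mu_i},
\label{5.1}\\
K_\lambda(x_1,\dots,x_n)&=\sum_{\mu\subset\lambda}x_n^{|\lambda|-|\mu|}\,
K_\mu(x_1,\dots,x_{n-1})\prod_{i\ge1}q^{\binom{\lambda_i-\mu_i}2}
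\qB{\lambda_i-\mu_{i+1}}{\lambda_i-\mu_i}.
\label{5.2}
\end{align}
In no variables, both are $1$ for the empty partition and $0$ otherwise. Thus both are sums of
products of $q$-binomial coefficients. It is known that $W_\lambda$ is the Macdonald polynomial
$P_\lambda(u;q,0)$ \cite[VI.7]{M2}, and that $K_\lambda$ is the modified Hall--Littlewood polynomial
$Q'_{\lambda'}(x;q)$, where $\lambda'$ is the conjugate partition (see \cite{WZ}).

Let $\mathcal P(M,n)$ be the set of partitions with at most $n$ parts, each at most $M$. For $\mu$ in
this set put
\[
\qB{M}{\mu}=\qB{M}{\mu_1}\qB{\mu_1}{\mu_2}\cdots\qB{\mu_{n-1}}{\mu_n}.
\]
We write $(M^s,\mu)$ for $\mu$ with $s$ parts equal to $M$ adjoined.

\begin{thm}\label{t7}
For all $n\ge1$ and $M,s\ge0$,
\begin{multline}
(q)_M\sum_{\substack{k_1,\dots,k_n\ge0\\k_1+\dots+k_n=M}}\
\prod_{i=1}^nx_i^{sk_i}q^{s\binom{k_i}2}
\prod_{i<j}\Big(-\frac{x_i}{x_j}\Big)^{k_i-k_j}q^{\binom{k_i-k_j}2}\,
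\frac{1-q^{k_i-k_j}x_i/x_j}{1-x_i/x_j}\\
=\sum_{\mu\in\mathcal P(M,n)}(-q)^{|\mu|}\qB{M}{\mu}\,
W_\mu(x_1^{-1},\dots,x_n^{-1})\,K_{(M^s,\mu)}(x_1,\dots,x_n).
\label{5.3}
\end{multline}
\end{thm}

The proof uses three known facts. For a polynomial $g(z_1,\dots,z_M)$ put
\[
R[g]=\sum_{\sigma\in S_M}\sigma(g\,\omega),\qquad
\omega=\prod_{a<b}\frac{z_a-qz_b}{z_a-z_b}.
\]
First, the Hall--Littlewood polynomials satisfy \cite[III.1--2]{M2}
\begin{equation}
R[z^{\mu'}]=(1-q)^{-M}(q)_{M-\mu_1}\prod_{i\ge1}(q)_{\mu_i-\mu_{i+1}}\cdot P_{\mu'}(z;q)
\qquad(\mu_1\le M).
\label{5.4}
\end{equation}
Second, we have the dual Cauchy identity \cite[VI.5]{M2}
\begin{equation}
\sum_{\mu\in\mathcal P(M,n)}W_\mu(u)P_{\mu'}(z;q)=\prod_{a=1}^M\prod_{j=1}^n(1+z_au_j).
\label{5.5}
\end{equation}
Third, for a partition $\nu$ with at most $M$ parts, padded with zeros, the formula of Jing and Garsia
\cite{J,Ga} gives
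\begin{equation}
Q'_\nu(x;q)=H_{\nu_1}\cdots H_{\nu_M}1,\qquad
H_m=\sum_{i=1}^nx_i^m\prod_{j\ne i}\frac{x_i}{x_i-x_j}\;\mathsf T_i,
\label{5.6}
\end{equation}
where $\mathsf T_i$ replaces $x_i$ by $qx_i$.

Define a linear map $g\mapsto\langle g\rangle$ by
$\langle z_1^{m_1}\cdots z_M^{m_M}\rangle=H_{m_1}\cdots H_{m_M}1$. For $k=(k_1,\dots,k_n)$ with sum
$M$, let $Z_k$ be the set of the $M$ points $x_iq^p$ with $1\le i\le n$ and $0\le p<k_i$. Expansions
like the next one are known in the theory of these polynomials (see \cite{Mi2,GOW,DK}). We include the
short proof.

\begin{lem}\label{l1}
For every polynomial $g$,
\begin{equation}
\langle g\rangle=(1-q)^M\sum_{k_1+\dots+k_n=M}R[g](Z_k)
\prod_{z\in Z_k}\prod_{j=1}^n\frac{z}{z-x_jq^{k_j}}.
\label{5.7}
\end{equation}
\end{lem}

\begin{proof}
Expanding the operators gives a sum over words $i_1\dots i_M$ in the letters $1,\dots,n$. Let $k_j$ be
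the number of letters $j$ in the word, and $k_j(b)$ the number of them before position $b$. Put
$z_b=x_{i_b}q^{k_{i_b}(b)}$. The word contributes
\begin{equation}
g(z_1,\dots,z_M)\prod_{b=1}^M\prod_{j\ne i_b}\frac{z_b}{z_b-x_jq^{k_j(b)}}.
\label{5.8}
\end{equation}
For fixed $b$ and $j$, the corresponding factors of $\omega$ telescope:
\[
\prod_{\substack{c>b\\i_c=j}}\frac{z_b-qz_c}{z_b-z_c}=
\begin{cases}
\dfrac{z_b-x_jq^{k_j}}{z_b-x_jq^{k_j(b)}},&j\ne i_b,\\[3ex]
\dfrac{z_b-x_jq^{k_j}}{(1-q)z_b},&j=i_b.
\end{cases}
\]
Hence \eqref{5.8} equals $(g\omega)(z_1,\dots,z_M)$ times
$(1-q)^M\prod_{z\in Z_k}\prod_jz/(z-x_jq^{k_j})$.

The words with given $k$ correspond to those orderings of $Z_k$ in which each string
$x_i,x_iq,\dots$ appears in this order. In any other ordering some $x_iq^{p+1}$ precedes $x_iq^p$, and
then $\omega=0$. So the values of $g\omega$ over these words add up to $R[g](Z_k)$.
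\end{proof}

\begin{proof}[Proof of Theorem~\ref{t7}]
Treating $u$ as a set of constants, apply Lemma~\ref{l1} to
\[
g=(z_1\cdots z_M)^s\sum_{\mu\in\mathcal P(M,n)}\qB{M}{\mu}W_\mu(u)\,z^{\mu'}.
\]
By \eqref{5.4} and \eqref{5.5},
\[
R[g]=\frac{(q)_M}{(1-q)^M}\prod_{a=1}^Mz_a^s\prod_{j=1}^n(1+z_au_j).
\]
Evaluating $\langle g\rangle$ by \eqref{5.6}, we obtain
\begin{multline}
\sum_{\mu\in\mathcal P(M,n)}\qB{M}{\mu}W_\mu(u)K_{(M^s,\mu)}(x)\\
=(q)_M\sum_{k_1+\dots+k_n=M}\ \prod_{i=1}^nx_i^{sk_i}q^{s\binom{k_i}2}
\prod_{i,j=1}^n\frac{(-x_iu_j)_{k_i}}{(q^{k_j-k_i+1}x_j/x_i)_{k_i}}.
\label{5.9}
\end{multline}

Now put $u_j=-q/x_j$. Since $W_\mu$ is homogeneous of degree $|\mu|$, the left side of \eqref{5.9}
becomes the right side of \eqref{5.3}. In the last product of \eqref{5.9}, the factors with $i=j$
become $1$. For $i\ne j$, let $v=x_i/x_j$ and $m=k_i-k_j$. If $m\ge0$, the factors for $(i,j)$ and
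$(j,i)$ combine to give
\begin{equation}
\frac{(qv)_{k_i}(q/v)_{k_j}}{(q^{1-m}/v)_{k_i}(q^{1+m}v)_{k_j}}
=\frac{(qv)_m}{(q^{1-m}/v)_m}
=(-v)^mq^{\binom m2}\,\frac{1-vq^m}{1-v}.
\label{5.10}
\end{equation}
The last expression is unchanged under $(v,m)\to(1/v,-m)$, so it is also correct for $m<0$. This
proves \eqref{5.3}.
\end{proof}

To compare \eqref{5.3} with \eqref{1.3}, take $s=0$, $M=nL$ and $k_i=L+\kappa_i$. The left side of
\eqref{5.3} becomes
\begin{equation}
(q)_{nL}\sum_{\substack{\kappa_1+\dots+\kappa_n=0\\\kappa_i\ge-L}}\
\prod_{i=1}^nx_i^{n\kappa_i}q^{n\kappa_i^2/2}
\prod_{i<j}\frac{x_iq^{\kappa_i}-x_jq^{\kappa_j}}{x_i-x_j}.
\label{5.11}
\end{equation}
Apart from the factor $(q)_{nL}$, this is a partial sum of Macdonald's series for $A_{n-1}$. For $s>0$
one gets in the same way, up to a monomial factor, a partial sum of the Weyl--Kac numerator of the
vacuum module of level $s$.

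The polynomial on the left of \eqref{5.9} plays the role of \eqref{4.2}. It has nonnegative
coefficients and free parameters, and for $s=0$
\begin{equation}
\lim_{M\to\infty}\sum_{\mu\in\mathcal P(M,n)}\qB{M}{\mu}W_\mu(u)K_\mu(x)
=\sum_\mu\frac{W_\mu(u)\,Q'_{\mu'}(x;q)}{\prod_i(q)_{\mu_i-\mu_{i+1}}}
=\prod_{i,j=1}^n(-x_iu_j)_\infty.
\label{5.12}
\end{equation}
The second equality is \eqref{5.5} for the infinite alphabet $\{x_iq^p\}$. At $u_j=-q/x_j$ the product
is $(q)_\infty^n\prod_{i\ne j}(qx_i/x_j)_\infty$. So \eqref{5.3} tends to the Macdonald identity of type
$A_{n-1}$, multiplied by $(q)_\infty$.

\section{Outlook}

In rank at least $2$, our polynomial $G_L$ is specified by the presentation \eqref{1.7}, or by the
partitions of Theorem~\ref{t5}. We do not have a closed $q$-binomial formula for it, nor a list of gap
conditions describing the admissible partitions. Konan's results \cite{Kon} suggest that such a list
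may be infinite. The explicit identity \eqref{5.3} uses a different truncation, and we have no
counterpart of it outside type $A$.

By \eqref{2.7}, the dual of $\cA_L$ contains the exterior algebra of every commutative subalgebra of
$\g[s]/(s^L)$. For $L=1$, Kostant \cite{K1} showed that these exterior algebras span the dual. It
would be interesting to know whether the same is true for all $L$.

\section{Appendix}

Here we complete the proof of Theorem~\ref{t6}. The pairs of parts which violate the Type 1 conditions
are
\begin{gather*}
\{\bX_n,\bY_n\}\ \text{ for any colors }\bX,\bY;\qquad
\{\bY_n,\bX_{n+1}\}\ \text{ for }\bX<\bY;\\
\{\bX_n,\bX_{n+1}\}\ \text{ for secondary }\bX.
\end{gather*}
For each pair we must write the product of the two parts as a linear combination of products, each of
which contains a part greater than both. Primary parts anticommute, and secondary parts are central.
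We set secondary parts of size $1$ equal to $0$. Note that $\bA(t)^2=\bB(t)^2=\bC(t)^2=0$.

\smallskip
\emph{Equal colors.} If $\bX$ is primary, then $\bX_n^2=0$. If $\bX$ is secondary, then $\bX(t)^2=0$,
and the coefficients of $t^{2n}$ and $t^{2n+1}$ give
\begin{equation}
\bX_n^2=-2\sum_{j\ge1}\bX_{n-j}\bX_{n+j},\qquad
\bX_n\bX_{n+1}=-\sum_{j\ge1}\bX_{n-j}\bX_{n+1+j}.
\label{A.1}
\end{equation}

\smallskip
\emph{Colors $\bX<\bY$ that are both primary or share a letter.} If they share a letter, then
$\bX(t)\bY(t)=0$. If both are primary, then $\bX(t)\bY(t)$ is one of the series \eqref{4.3}. In either
case the coefficient of $t^{2n}$ expresses $\bX_n\bY_n$ through products containing a part of size
greater than $n$. The coefficient of $t^{2n+1}$ expresses $\bX_{n+1}\bY_n$ through $\bX_n\bY_{n+1}$ and
products containing a part of size greater than $n+1$. Since $\bY_{n+1}>\bX_{n+1}$, both expressions
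have the required form.

\smallskip
\emph{Complementary colors.} There remain the pairs of colors $(\bA,\bBC)$, $(\bB,\bAC)$ and
$(\bC,\bAB)$. Let $\vartheta=t\,d/dt$. From \eqref{4.3} we have
\begin{gather}
\bA(t)\,\bBC(t)=-\bB(t)\,\bAC(t)=\bC(t)\,\bAB(t),\label{A.2}\\
\bA(t)\,\vartheta\bBC(t)=-\big(\vartheta\bB(t)\big)\bAC(t)+\big(\vartheta\bC(t)\big)\bAB(t).
\label{A.3}
\end{gather}
Let $N=2n$ or $2n+1$, with $n\ge1$. By \eqref{4.1}, the forbidden products of total size $N$ are, up to
sign,
\[
p_1=\bA_{N-n}\bBC_n,\qquad p_2=-\bB_n\bAC_{N-n},\qquad p_3=\bC_n\bAB_{N-n}.
\]
Let $U$ be the span of all other products of two complementary parts with total size $N$. Modulo $U$,
the coefficients of $t^N$ in \eqref{A.2} and \eqref{A.3} read
\[
p_1\equiv p_2\equiv p_3,\qquad np_1\equiv np_2+np_3.
\]
Hence $p_1,p_2,p_3\in U$.

If $N=2n$, each product spanning $U$ has a part of size greater than $n$. If $N=2n+1$, each has a part
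of size greater than $n+1$, or else contains one of $\bBC_{n+1}$, $\bB_{n+1}$, $\bC_{n+1}$. These three
parts exceed $\bAB_{n+1}$, $\bAC_{n+1}$ and $\bA_{n+1}$, which are the larger parts of $p_3$, $p_2$ and
$p_1$. So all three forbidden pairs are inadmissible, as required. The last comparison explains why
$\bBC$ is placed above $\bA$ in \eqref{4.1}.

\end{document}
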